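\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title[Chern numbers of symplectic sixfolds]{On the Chern numbers of compact holomorphic symplectic manifolds of dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every irreducible holomorphic symplectic sixfold satisfies $\int\sqrt{\td}\geq 9/16$, $c_2^3\leq 36800$ and $c_2c_4\leq 14720$. Equality in any one of these holds exactly for the deformations of the Hilbert cube of a K3 surface. In particular, these are the sixfolds of least $L^2$-curvature, and they are recognized by a single characteristic number. No assumption is made on the second Betti number. We also bound the Euler characteristic by $3200$ when $b_2\geq 6$, and give a bound on $h^{3,1}$ which is attained by both the Hilbert cube and O'Grady's sixfold.
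\end{abstract}

\maketitle

\section{Introduction}
An \emph{irreducible holomorphic symplectic} (IHS) manifold is a simply connected compact K\"ahler manifold whose holomorphic 2-forms are the multiples of one symplectic form. In complex dimension $2n$, its Ricci-flat K\"ahler metrics have holonomy $\Sp(n)$. Three deformation types are known in dimension six: the Hilbert cube $K3^{[3]}$ and the generalized Kummer variety $\mathrm{Kum}_3$, due to Beauville \cite{Beauville}, and O'Grady's sixfold $\mathrm{OG6}$ \cite{OG}. By \cite{EFGMS} and the recent proofs of the SYZ conjecture \cite{EM,OA}, there are finitely many deformation types with $b_2\geq 5$ in each dimension. One would like to have sharp bounds for their invariants, and to know which manifolds attain them.

In dimension four, Guan's work \cite{Guan} gives $b_2\leq 23$, and with it $c_2^2\leq 828$, $c_4\leq 324$ and $\int\sqrt{\td}\geq 25/32$. The Hilbert square attains all four bounds. Fu and Menet \cite{FM} extended the first one to orbifolds.

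\begin{question}\label{ques}
Is the Hilbert cube extremal in the same way among IHS sixfolds?
\end{question}

For the second Betti number, this has just been settled.

\begin{thm}[{\cite[Theorem 1.1]{FWWZ}, \cite[Theorem 1.1]{FWZ}}]\label{thm:FWZ}
An IHS sixfold has $b_2\leq 23$. If equality holds, it is of $K3^{[3]}$-type.
\end{thm}

The Chern numbers of a fourfold depend only on $b_2$ and $b_3$. Those of a sixfold also involve $h^{3,1}$, $h^{2,2}$ and $b_5$, so Theorem \ref{thm:FWZ} does not control them. Set
$$\rho(X):=\int_X\sqrt{\td_X}.$$
Hitchin and Sawon \cite{HS} showed that, for a Ricci-flat K\"ahler metric of volume one, $\rho(X)$ is a universal positive multiple of the sixth power of the $L^2$-norm of the curvature. Jiang \cite{Jiang} proved $\rho(X)<1$, Beckmann and Song \cite{BS} proved $\rho(X)\leq\frac{b_2+4}{2(b_2+1)}$, and the lower bound $\rho(X)\geq\frac14$ is obtained in \cite[Section 2]{FWWZ}. Our first result identifies the minimum and the minimizers.

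\begin{thm}\label{main}
Let $X$ be an IHS sixfold. Then
$$\rho(X)\geq \frac{9}{16},$$
with equality if and only if $X$ is of $K3^{[3]}$-type.
\end{thm}

Our second result answers Question \ref{ques} for the Chern numbers.

\begin{thm}\label{main2}
Let $X$ be an IHS sixfold.
\begin{enumerate}
\item[$(i)$] We have $\int_X c_2^3\leq 36800$ and $\int_X c_2c_4\leq 14720$.
\item[$(ii)$] If $b_2(X)\geq 6$, then $\chi_{\mathrm{top}}(X)\leq 3200$.
\end{enumerate}
In each of the three bounds, equality holds if and only if $X$ is of $K3^{[3]}$-type.
\end{thm}

We deduce a numerical characterization of the Hilbert cube, in the spirit of the one given in \cite{DHMV} for the Hilbert square. It requires no information on the lattice $H^2(X,\mathbb Z)$.

\begin{cor}\label{cor:RR}
An IHS sixfold is of $K3^{[3]}$-type as soon as it is complex cobordant to $K3^{[3]}$, or has the same Riemann--Roch polynomial up to a rescaling of the variable.
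\end{cor}

One step of the proof is a bound for which O'Grady's sixfold is extremal too.

\begin{thm}\label{main3}
Every IHS sixfold satisfies
$$h^{3,1}-h^{1,1}\leq \frac{3(38-b_2)}{2b_2-1}.$$
Equality holds for $K3^{[3]}$ and for $\mathrm{OG6}$.
\end{thm}

These statements are proved at the end of Section \ref{sec:proof}. We apply the Hodge--Riemann relations, with coefficients in tensor bundles, to products of the Atiyah class with itself and with classes in $H^1$. The main inequality comes from a product of three classes. To know its sign we need this product to be primitive, which follows from a vanishing theorem proved in Section \ref{sec:first}.

The Hodge theory we use is Verbitsky's \cite{Verbitsky}, and the Lie-theoretic view of the Atiyah class is due to Rozansky--Witten \cite{RW} and Kapranov \cite{Kapranov}. Hodge--Riemann relations on $\mathbb P(\Omega_X)$ were used in \cite{FWWZ}. Regrouping one product in several ways and using positivity is the idea of the geometric bootstrap \cite{BH,KMP}.

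We do not determine which second Betti numbers occur in dimension six, and we have not been able to remove the hypothesis $b_2\geq6$ from Theorem \ref{main2}$(ii)$.

\section{Cohomology of tensor bundles}\label{sec:reminders}
From now on $X$ is an IHS sixfold with a fixed Ricci-flat K\"ahler metric, complex structures $I,J,K$ and symplectic form $\sigma=\omega_J+i\omega_K$. We put $b:=h^{1,1}(X)=b_2(X)-2$. Let $G=\Sp(3)$ be the compact holonomy group, $E=\C^6$ its standard representation and $\g=\Sym^2E$ its complexified Lie algebra. The irreducible representation of highest weight $\lambda$ is denoted by $V_\lambda$. The quaternionic structure of $E$ induces an antilinear map $w\mapsto w^*$ on $E^{\otimes r}$, of square $(-1)^r$.

\subsection{Hodge--Riemann relations}
Each representation $V$ of $G$ defines a holomorphic bundle $\mathcal V$ on $X$. Set
$$A^k:=\bigoplus_\lambda H^k(X,\mathcal V_\lambda^\vee)\otimes V_\lambda,
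\qquad\text{so that}\qquad \Hom_G(V,A^k)=H^k(X,\mathcal V^\vee).$$
By the Peter--Weyl theorem, $A=\bigoplus A^k$ is the $\bar\partial$-cohomology of the $G$-finite horizontal $(0,k)$-forms on the holonomy bundle of $X$. It is therefore a graded-commutative algebra on which $G$ acts. Holomorphic tensors on $X$ are parallel, so $A^0=\C$. The invariant subalgebra is $H^*(X,\mathcal O_X)=\C[h]/(h^4)$, where $h=\pm[\bar\sigma]$; the sign is fixed below.

For $x\in A^{2k}$, define $\langle x\rangle\in\C$ by declaring that the $G$-invariant part of $x$ is $\langle x\rangle h^k$.

\begin{prop}\label{HR}
There is a $G$-equivariant antilinear algebra automorphism $a\mapsto a^*$ of $A$, fixing $h$ and of square $(-1)^k$ on $A^k$, with the following properties.
\begin{enumerate}
\item[$(i)$] We have $\langle aa^*\rangle>0$ for $0\neq a\in A^1$.
\item[$(ii)$] The Hermitian form $\|x\|^2:=-\langle xx^*\rangle$ is positive definite on $\{x\in A^2:\langle x\rangle=0\}$.
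\item[$(iii)$] If $V_\lambda$ does not occur in $A^1$, then $-\langle xx^*\rangle\geq0$ on the $V_\lambda$-isotypic part of $A^3$.
\end{enumerate}
\end{prop}

\begin{proof}
The bundles $\mathcal V$ are hyperholomorphic. By \cite[Section 4]{Verbitsky}, on $\mathcal V$-valued $(0,*)$-forms the operators $\bar\partial$ and $\bar\partial_J=J^{-1}\partial J$ have the same Laplacian, and this Laplacian commutes with $\bar\sigma\wedge$ and its adjoint.

The map $a^*:=J\bar a$ is multiplicative and antiunitary, and exchanges the two differentials up to sign. So it commutes with the harmonic projection. The product of two classes is represented by the harmonic projection of the product of their harmonic representatives. Hence $*$ induces an algebra automorphism of $A$.

Choose the sign of $h$ so that, at each point, it is a positive multiple of $\sum_{i=1}^3 z_iz_i^*$, where $(z_i,z_i^*)$ is a unitary basis of $(0,1)$-forms. If $a\neq0$ is a $(0,k)$-form at a point which is primitive for $h$, then $(-1)^{k(k-1)/2}aa^*h^{3-k}$ is a positive multiple of $h^3$. Indeed, this holds for $a=z_1\cdots z_k$, and the primitive $k$-forms are an irreducible representation of $\Sp(3)$.

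Applying this to harmonic forms and integrating, we see that $(-1)^{k(k-1)/2}\langle aa^*\rangle$ is positive definite on the primitive part of $A^k$. The three assertions follow from the $G$-equivariant Lefschetz decompositions $A^2=\C h\oplus A^2_{\mathrm{prim}}$ and $A^3=hA^1\oplus A^3_{\mathrm{prim}}$.
\end{proof}

Let $V\subset E^{\otimes r}$ be a $*$-stable subrepresentation, with $r\equiv k \bmod 2$. We call $\phi\in\Hom_G(V,A^k)$ \emph{real} if $\phi(w^*)=\phi(w)^*$ for all $w$. The real maps are a real form of $\Hom_G(V,A^k)$.

\subsection{The Atiyah class}\label{subsec:At}
The Atiyah class of $T_X$ is a nonzero element $f\in\Hom_G(\Sym^3E,A^1)$, see \cite{Kapranov,HS}. It is represented by the curvature, a $J$-invariant 2-form with values in the compact Lie algebra, so it is a scalar multiple of a real map.

If $\phi$ is a $\bar\partial$-closed form with values in $\mathcal V^\vee$, the curvature applied to $\phi$ is the exact form $\bar\partial\partial\phi$. Hence, if $(u_j)$ and $(u^j)$ are dual bases of $\g$ for an invariant form,
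\begin{equation}\label{nat}
\sum_j f(e\,u^j)\,\phi(u_j\cdot w)=0
\qquad\text{for all } \phi\in\Hom_G(V,A^k),\ e\in E,\ w\in V.
\end{equation}

To keep track of signs, we place $E$ in odd degree and use the Koszul rule. The symplectic form then becomes a symmetric form $g$ on an object of dimension
$$D=\tr(\id)=-6.$$
Every identity of orthogonal tensor calculus that is obtained by permuting and contracting indices holds with this value of $D$ (\emph{cf.}~\cite[Chapter 13]{Cvitanovic}). Symmetric and alternating tensors are interchanged, so Young diagrams are transposed. All formulas with contracted indices below use this convention.

Thus $f_{abc}$ is alternating, and the elements of $\Hom_G(E,A^1)=H^1(X,\Omega_X)$ are vectors. Equation \eqref{nat} for $\phi=f$ is the Jacobi identity. For a vector $\alpha$, it reads $f_{abc}\alpha_c=0$.

A complete contraction of such tensors lies in some $\C h^k$, and we identify it with the coefficient of $h^k$. We write $|u|^2$ for the complete contraction of $u$ with itself. This number can have either sign. By Proposition \ref{HR}$(i)$, we can rescale $f$ and choose a basis $\alpha^1,\dots,\alpha^b$ of $H^1(X,\Omega_X)$ such that
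$$|f|^2=1,\qquad \alpha^i_a\alpha^j_a=\delta_{ij},$$
where each of these tensors is a real tensor times a scalar whose square is real. Define
$$C_{ab}:=f_{acd}f_{bcd},\qquad \Pi_{ab}:=\sum_i\alpha^i_a\alpha^i_b,\qquad
\theta:=-\tr C^2,\qquad \tau:=\tr C^3.$$
The real numbers $\theta$ and $\tau$ are ratios of Rozansky--Witten invariants of $X$. We have
\begin{equation}\label{traces}
\tr C=1,\qquad \tr\Pi=b,\qquad \Pi^2=h\Pi,\qquad C\Pi=\Pi C=0.
\end{equation}

\begin{lemme}\label{sign}
Let $u$ be a real linear combination of tensors obtained from $f$, $\Pi$, $g$ and $h$ by products, permutations and contractions.
\begin{enumerate}
\item[$(i)$] If $u$ has degree $2$, is symmetric with two indices, and is traceless, then $|u|^2\geq0$, with equality only for $u=0$.
\item[$(ii)$] If $u$ has degree $3$ and five indices, and factors through a representation $V_\lambda$ which does not occur in $A^1$, then $|u|^2\geq 0$.
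\end{enumerate}
\end{lemme}

\begin{proof}
In each case, all the tensors with the given degree and number of indices are real up to one common scalar, whose square is real. The basis dual to a unitary basis $(e_i)$ of $E$ for the symplectic form is $(e_i^*)$, up to an overall sign. Therefore
$$|u|^2=c\sum_w\langle u(w)u(w)^*\rangle,$$
where $w$ runs through a unitary basis and the real constant $c\neq 0$ is independent of $u$. To find its sign, take $u=hg$ in the first case and $u=hg\otimes f$ in the second. Then $|u|^2=D<0$ and the sum is positive, so $c<0$. We conclude by Proposition \ref{HR}.
\end{proof}

The tensor $B=C+\frac1{b+6}(hg-\Pi)$ is traceless, and $|B|^2=\frac1{b+6}-\theta$ by \eqref{traces}. Hence
\begin{equation}\label{BS}
\theta\leq\frac1{b+6},\qquad\text{and equality implies } B=0 \text{ and } \tau=\theta^2.
\end{equation}
In view of Proposition \ref{Chern} below, this is the inequality of Beckmann and Song.

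\subsection{Characteristic numbers}
Let $x$ be a formal vector variable, and let $f_x$ be the skew matrix $(x_af_{abc})_{b,c}$. Write $f_a$ for its coefficient of $x_a$, and put $B(x)=B_{ab}x_ax_b$ for a symmetric tensor $B$. We denote by $\EE$ the Gaussian average in $x$, that is, the sum over all ways of contracting the $x$'s in pairs.

By the Jacobi identity, $C$ commutes with $f_x$ and may be moved from one index of $f$ to any other. Moreover,
\begin{equation}\label{Cas}
f_af_a=-C,\qquad f_af_xf_a=-\tfrac12Cf_x,\qquad \tr f_x^2=-C(x).
\end{equation}

\begin{lemme}\label{Wick}
For a linear combination $B$ of $C$ and $\Pi$, we have
\begin{align*}
\EE\big[B(x)^2C(x)\big]&=(\tr B)^2+2\tr B^2+4\tr B\,\tr BC+8\tr B^2C,\\
\EE\big[B(x)\tr f_x^4\big]&=\tfrac52\big(-\theta\tr B+4\tr BC^2\big),\\
\EE\big[\tr f_x^6\big]&=-\tfrac{35}4\tau.
\end{align*}
\end{lemme}

\begin{proof}
The first formula is Wick's rule. By \eqref{Cas}, the three pairings in $\tr f_x^4$ contribute $(1+1+\frac12)\tr C^2$. The factor $B(x)$ is either contracted with itself, or inserted in one of the two chords, in two ways. This gives the second formula.

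Among the fifteen chord diagrams for $\tr f_x^6$, there are $5,6,3,1$ with $0,1,2,3$ crossings respectively. By \eqref{Cas}, the first three kinds have the values $-\tau$, $-\tau/2$ and $-\tau/4$. The last diagram is the graph $K_{3,3}$, which vanishes because $f$ is alternating.
\end{proof}

Put $\chi^1:=\chi(X,\Omega_X)$ and $p:=h^{3,1}-h^{1,1}$. The symmetries of the Hodge diamond give
\begin{equation}\label{index}
-\chi^1=3b+p-b_3.
\end{equation}
The next statement is a form of the computations in \cite{HS,Sawon}.

\begin{prop}\label{Chern}
We have
$$\rho(X)=\frac1{2(1-3\theta)},\qquad -\chi^1=\frac{24(5-87\theta+432\tau)}{1-3\theta}.$$
Moreover, with $R:=5760\rho(X)$,
\begin{gather*}
\int_Xc_2^3=60672-32\chi^1-8R,\qquad
\int_Xc_2c_4=37056-56\chi^1-8R,\\
\int_Xc_6=4R-15648-92\chi^1.
\end{gather*}
\end{prop}

\begin{proof}
Let $s_{2k}=(2k)!\ch_{2k}(T_X)$. Up to the $k$-th power of a constant, $s_{2k}$ is $-\tr f_x^{2k}$, the sign coming from the parity of $E$. Up to a constant, integration on $H^6(X,\Omega^6_X)$ is $\EE$. So Lemma \ref{Wick} gives, for some $c$,
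$$\int_Xs_2^3=c(1-6\theta+8\tau),\qquad \int_Xs_2s_4=\tfrac52c(\theta-4\tau),\qquad\int_Xs_6=\tfrac{35}4c\tau.$$
Since $\log\td_X=-\frac{s_2}{24}+\frac{s_4}{2880}-\frac{s_6}{181440}$, we find $c=-663552\rho(X)$. Riemann--Roch now gives
\begin{align*}
4=\chi(X,\mathcal O_X)&=8\rho(X)(1-3\theta),\\
\chi^1=24+\int_X\Big(\frac{s_2^3}{2304}-\frac{s_2s_4}{640}+\frac{s_6}{720}\Big)&=-48\rho(X)(5-87\theta+432\tau).
\end{align*}
The last three formulas follow from $s_2=-2c_2$, $s_4=2c_2^2-4c_4$ and $s_6=-2c_2^3+6c_2c_4-6c_6$. They are also contained in \cite[Lemma 2.7]{FWWZ}.
\end{proof}

\section{Bounding the first cohomology}\label{sec:first}

\subsection{The square of the Atiyah class}
Let $(e_i,e_i')_{1\leq i\leq3}$ be a unitary symplectic basis of $E$. We normalize the bracket and the invariant form of $\g=\Sym^2E$ so that the elements $t_i=e_ie_i'$ are orthonormal and the roots are $\pm t_i\pm t_j$ and $\pm2t_i$. Write $\xi\odot\xi'=\frac12(\xi\otimes\xi'+\xi'\otimes\xi)$.

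We regard $F\in\Sym^2\g$ as an endomorphism of $\g$, with ordinary trace $\tr F$ and Hilbert--Schmidt norm $|F|_\g$. There is a decomposition
$$\Sym^2\g=\C\oplus V_{(1,1,0)}\oplus V_{(2,2,0)}\oplus\Sym^4E.$$
We label the components of $F$ by dimension, as $F_1,F_{14},F_{90},F_{126}$.

The tensor $Q_{abcd}=f_{abe}f_{cde}$ defines an equivariant map $\Sym^2\g\to A^2$. Let $\Psi$ be the multiple of this map for which $\langle\Psi(F)\rangle=\tr F$. It is real.

\begin{lemme}\label{norms}
We have $\Psi(F_{126})=0$ and
$$\|\Psi(F)-(\tr F)h\|^2=\frac{63}4\Big(\frac16-\theta\Big)|F_{14}|_\g^2+\frac{147}{20}\Big(\theta-\frac1{42}\Big)|F_{90}|_\g^2.$$
In particular, $\theta\geq\frac1{42}$.
\end{lemme}

\begin{proof}
By the Jacobi identity, $Q$ has the symmetries of a Riemann curvature tensor, which means that $\Psi$ kills $\Sym^4E$. Its Ricci contraction is $C$, its scalar contraction is $1$, and $|Q|^2=\tr C^2=-\theta$. The usual formulas for its scalar, traceless Ricci and Weyl parts give
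\begin{gather*}
|Q_1|^2=\frac2{D(D-1)}=\frac1{21},\qquad
|Q_{14}|^2=\frac4{D-2}\Big(-\theta-\frac1D\Big)=-\frac12\Big(\frac16-\theta\Big),\\
|Q_{90}|^2=-\theta-|Q_1|^2-|Q_{14}|^2=-\frac32\Big(\theta-\frac1{42}\Big).
\end{gather*}
By Schur's lemma, $\langle\Psi(F_d)\Psi(F_d)^*\rangle=c\,|Q_d|^2|F_d|_\g^2/d$ for $d=1,14,90$, with $c$ independent of $d$. Taking $F=\id_\g$ gives $c=441$.
\end{proof}

\subsection{An orthogonality relation}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a dominant weight with $\lambda_3>0$, and let $v\in V_\lambda$ be a highest weight vector. Choose root vectors with $(u_\gamma,u_{-\gamma})=1$, so that $[u_\gamma,u_{-\gamma}]=\gamma$. Let $\Gamma$ be the set of roots with $(\gamma,\lambda)>0$, and set
$$t=t_1+t_2+t_3,\qquad \nu=\lambda+\sum_{\gamma\in\Gamma}\gamma,\qquad
F^\lambda=t\odot\nu-\sum_{\gamma\in\Gamma}(\gamma,t)\,u_\gamma\odot u_{-\gamma}.$$

\begin{lemme}\label{orth}
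Let $\phi\in\Hom_G(V_\lambda,A^1)$ and $\eta=\phi(v)\phi(v)^*$. Then $\langle\Psi(F^\lambda)\eta\rangle=0$.
\end{lemme}

\begin{proof}
Multiply \eqref{nat}, for $w=v$, by $f(e'\,t)$ and contract $e$ with $e'$. This gives
$$\Psi(t\odot\lambda)\phi(v)+\sum_{\gamma\in\Gamma}\Psi(t\odot u_\gamma)\phi(u_{-\gamma}\cdot v)=0.$$
Now multiply by $\phi(v)^*$. This is a lowest weight vector, so $\phi(u_{-\gamma}\cdot v)\phi(v)^*=u_{-\gamma}\cdot\eta$. Since $\langle\ \rangle$ is $\g$-invariant, we may move $u_{-\gamma}$ to the other factor at the cost of a sign. It remains to observe that
\[
-u_{-\gamma}\cdot(t\odot u_\gamma)=t\odot\gamma-(\gamma,t)\,u_\gamma\odot u_{-\gamma}.\qedhere
\]
\end{proof}

Any sum $\eta$ of classes of this form satisfies $\eta^*=\eta$. If it is normalized by $\langle\eta\rangle=1$, then Lemma \ref{orth} and the Cauchy--Schwarz inequality for the form of Proposition \ref{HR}$(ii)$ yield
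\begin{equation}\label{CS}
(\tr F^\lambda)^2\leq\|\Psi(F^\lambda)-(\tr F^\lambda)h\|^2\,\big(1-\langle\eta^2\rangle\big),
\end{equation}
because $\|\eta-h\|^2=1-\langle\eta^2\rangle$.

\begin{lemme}\label{values}
For $F=F^\lambda$ we have the following values.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\lambda&\nu&\tr F&|F_{14}|_\g^2&|F_{90}|_\g^2\\
\hline
(1,1,1)&(5,5,5)&3&0&648/7\\
\hline
(3,1,1)&(9,4,4)&5&25/6&5417/42\\
\hline
\end{array}
\]
\end{lemme}

\begin{proof}
Put $s=\nu_1+\nu_2+\nu_3$. Only the six roots $t_i+t_j$ with $i\leq j$ contribute to the sum in $F$, each with $(\gamma,t)=2$. Hence
$$\tr F=s-12,\qquad |F_1|_\g^2=\frac{(s-12)^2}{21},\qquad |F|_\g^2=\frac12\Big(3\sum\nu_i^2+s^2\Big)+12.$$

Under the multiplication map to $\Sym^4E$, the element $u_\gamma\odot u_{-\gamma}$ goes to $-t_it_j$ for $\gamma=t_i+t_j$ with $i<j$, and to $-\frac12t_i^2$ for $\gamma=2t_i$. So $F$ goes to $t(\nu+t)$. The monomials $t_i^2$ and $t_it_j$ are orthogonal, with squared norms $\frac23$ and $\frac16$. Therefore
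$$|F_{126}|_\g^2=\frac23\sum_i(\nu_i+1)^2+\frac16\sum_{i<j}(\nu_i+\nu_j+2)^2.$$

The weight zero part of the 14-dimensional summand consists of the operators $\delta_a$ on $\Sym^2E$ induced, as derivations, by $e_i\mapsto a_ie_i$, $e_i'\mapsto a_ie_i'$, where $\sum a_i=0$. We have $\tr(F\delta_a)=2\sum a_i\nu_i$ and $\tr(\delta_a^2)=16\sum a_i^2$. Therefore
$$|F_{14}|_\g^2=\frac14\sum_i\Big(\nu_i-\frac s3\Big)^2.$$
In the two cases, $|F|_\g^2-|F_{126}|_\g^2$ equals $93$ and $403/3$. We obtain $|F_{90}|_\g^2$ by subtraction.
\end{proof}

\subsection{A vanishing theorem}
\begin{prop}\label{vanishing}
If $\theta\leq\frac1{27}$, then $V_{(3,1,1)}$ does not occur in $A^1$.
\end{prop}

\begin{proof}
Otherwise, by Proposition \ref{HR}$(i)$, there is a class $\eta=\phi(v)\phi(v)^*$ with $\langle\eta\rangle=1$. As $\phi(v)$ has degree one, $\eta^2=0$. By \eqref{CS} and Lemmas \ref{norms} and \ref{values},
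$$25\leq\frac{525}8\Big(\frac16-\theta\Big)+\frac{37919}{40}\Big(\theta-\frac1{42}\Big).$$
The right-hand side increases with $\theta$. At $\theta=\frac1{27}$ its two terms are less than $9$ and $13$ respectively, a contradiction.
\end{proof}

\subsection{The Hodge number $h^{3,1}$}
\begin{prop}\label{h31}
We have $p\leq\dfrac{3(42\theta-1)}{2-9\theta}$.
\end{prop}

\begin{proof}
Since $\frac1{42}\leq\theta\leq\frac17$, we may assume $p>0$. Let $V=V_{(1,1,1)}$. As $\Lambda^3E=V\oplus E$, the space $\Hom_G(V,A^1)$ has dimension $p$.

The representation $V$ has dimension $14$. It carries an invariant symplectic form $\epsilon$, which we normalize by $\epsilon(v,v^*)=1$, and $\Lambda^2V=\C\oplus V_{(2,2,0)}$. By Proposition \ref{HR}$(i)$, there is a real basis $\phi_1,\dots,\phi_p$ with $\langle\phi_i(w)\phi_j(w')\rangle=\delta_{ij}\epsilon(w,w')$.

Let $\phi,\psi$ be unit vectors in its real span. The decomposition of $\Lambda^2V$ shows that
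$$\langle\phi(w_1)\phi(w_2)\psi(w_3)\psi(w_4)\rangle=y\,\epsilon_{12}\epsilon_{34}+z\,(\epsilon_{14}\epsilon_{23}-\epsilon_{13}\epsilon_{24})$$
for some numbers $y,z$, where $\epsilon_{kl}=\epsilon(w_k,w_l)$. Let $(w_3,w_4)$ run through the seven pairs of a symplectic basis. The sum of the $\psi(w_3)\psi(w_4)$ is invariant, hence equal to $7h$. This gives
$$7y-z=7.$$
If $\phi=\psi$, the expression is alternating, so $y=z=\frac76$. Apply this to $\phi=\psi=k\phi_i+l\phi_j$ with $i\neq j$, use homogeneity in $(k,l)$, and compare the coefficients of $k^2l^2$. For the pair $(\phi_i,\phi_j)$ we obtain $y+2z=\frac76$, whence $y=\frac{91}{90}$ and $z=\frac7{90}$.

Consequently the classes $\eta_i=\phi_i(v)\phi_i(v^*)$ satisfy $\langle\eta_i\eta_j\rangle=y-z=\frac{14}{15}$ for $i\neq j$, while $\eta_i^2=0$. For $\eta=\frac1p\sum\eta_i$ we get $1-\langle\eta^2\rangle=\frac{p+14}{15p}$. Now \eqref{CS} and Lemmas \ref{norms} and \ref{values} give
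$$9\leq\frac{81}5(42\theta-1)\,\frac{p+14}{15p},$$
that is, $p(2-9\theta)\leq3(42\theta-1)$.
\end{proof}

\section{Bounding Chern numbers}\label{sec:proof}

\subsection{An inequality in degree three}
\begin{prop}\label{cubic}
Assume that $V_{(3,1,1)}$ does not occur in $A^1$. Then
$$\tau\geq0\qquad\text{and}\qquad 213\tau-52\theta+4\geq\frac b{b+4}(2-9\theta)^2.$$
\end{prop}

\begin{proof}
Let $B$ be a real linear combination of $C$ and $\Pi$, and consider
$$u(x)=f_x^3+B(x)f_x.$$
This is a skew matrix, cubic in $x$, with coefficients in $A^3$, and $u(x)x=0$. Let $\Delta$ be the Laplacian in $x$. By \eqref{Cas},
$$\ell(x):=\tfrac12\Delta u=\big(-\tfrac52C+\tr B+2B\big)f_x.$$
The harmonic part of $u$ is $u^\circ=u-\frac{|x|^2}{D+2}\ell$. It is again skew and satisfies $u^\circ(x)x=0$. Applying $\Delta$ to this identity shows that $u^\circ$ is divergence-free.

So the 5-tensor defined by $u^\circ$ is totally traceless. It is symmetric in three indices, skew in the other two, and killed by symmetrization over four indices. Its Young diagram is therefore $(3,1,1)$. This diagram is its own transpose, so the tensor factors through $V_{(3,1,1)}$.

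Since $u^\circ$ is harmonic, $-\EE\tr(u^\circ u^\circ)$ is six times the complete contraction of this tensor with itself. By Lemma \ref{sign}$(ii)$, it is nonnegative. The two summands of $u$ are orthogonal for $\EE$, and $\EE[|x|^4q(x)]=(D+2)(D+4)\EE[q(x)]$ for quadratic $q$. As $\frac{D+4}{D+2}=\frac12$, we obtain
$$0\leq-\EE\tr(u^2)+\tfrac12\EE\tr(\ell^2).$$
Here
\begin{align*}
-\EE\tr(u^2)&=-\EE\big[\tr f_x^6\big]-2\EE\big[B(x)\tr f_x^4\big]+\EE\big[B(x)^2C(x)\big],\\
-\EE\tr(\ell^2)&=\tr\Big(\big(-\tfrac52C+\tr B+2B\big)^2C\Big).
\end{align*}
By Lemma \ref{Wick}, the inequality becomes
$$0\leq\tfrac{45}8\tau+\tfrac52\theta\tr B-15\tr BC^2+\tfrac12(\tr B)^2+2\tr B^2+2\tr B\,\tr BC+6\tr B^2C.$$
For $B=0$ it says that $\tau\geq0$. For $B=\kappa\Pi-C$, using \eqref{traces}, it says that
$$0\leq\tfrac{213}8\tau-\tfrac{13}2\theta+\tfrac12-\kappa b\big(1-\tfrac92\theta\big)+\tfrac12\kappa^2b(b+4).$$
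We conclude by taking $\kappa=(1-\frac92\theta)/(b+4)$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
The Hilbert cube has $\rho=\frac9{16}$. Suppose that $\rho(X)\leq\frac9{16}$. By Theorem \ref{thm:FWZ}, it is enough to show that $b\geq21$.

By Proposition \ref{Chern} and \eqref{BS}, our assumption means that $\theta\leq\frac1{27}$. Proposition \ref{h31} then gives $p\leq1$, so $-\chi^1\leq3b+1$ by \eqref{index}. By Proposition \ref{Chern} again,
\begin{equation}\label{upper}
10368\,\tau\leq 3b-119+(2085-9b)\theta.
\end{equation}
Moreover, Proposition \ref{vanishing} allows us to use Proposition \ref{cubic}.

If $b\leq15$, the right-hand side of \eqref{upper} is at most $\frac89(3b-47)<0$. This contradicts $\tau\geq0$.

Suppose that $16\leq b\leq20$. The second inequality of Proposition \ref{cubic} and \eqref{upper} give $\Phi_b(\theta)\geq0$, where
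$$\Phi_b(\theta):=\frac{71}{3456}\big(3b-119+(2085-9b)\theta\big)-52\theta+4-\frac b{b+4}(2-9\theta)^2.$$
For $\theta\leq\frac1{27}$ we have
$$\Phi_b'(\theta)\geq\frac{71\cdot1905}{3456}-52+18\cdot\frac45\cdot\frac53>0.$$
Hence
$$0\leq\Phi_b\Big(\frac1{27}\Big)=\frac{71(3b-47)}{3888}+\frac{56}{27}-\frac{25b}{9(b+4)}.$$
The last expression is convex in $b$. It equals $-\frac{505}{3888}$ at $b=16$ and $-\frac{13}{3888}$ at $b=20$, so it is negative throughout. This contradiction shows that $b\geq21$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The Hilbert cube attains the three bounds. Let $X$ be of another deformation type, and put $m=1/\theta$. By \eqref{BS} and Theorem \ref{main},
$$7\leq b+6\leq m<27,\qquad R=\frac{2880m}{m-3}>3240.$$
By \eqref{index} and Proposition \ref{h31},
$$-\chi^1\leq\psi(m):=3(m-6)+\frac{3(42-m)}{2m-9}.$$
The function $\psi$ is convex on $[7,27]$, with $\psi(7)=24$ and $\psi(27)=64$. So $-\chi^1<64$, and Proposition \ref{Chern} gives $\int_Xc_2^3<36800$ and $\int_Xc_2c_4<14720$.

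If $b_2\geq6$, then $m\geq10$, and
$$\chi_{\mathrm{top}}(X)\leq\frac{11520m}{m-3}-15648+92\psi(m).$$
This function is convex too. It is less than $2720$ at $m=10$ and equals $3200$ at $m=27$. Hence $\chi_{\mathrm{top}}(X)<3200$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RR}]
The number $\rho(X)$ is a complex cobordism invariant. If the Riemann--Roch polynomial of $X$ is $a_3q^3+a_2q^2+a_1q+4$, the Hitchin--Sawon formula (\cite{HS}, see also \cite[Section 4]{FM}) reads $\rho(X)=a_2^3/(216a_3^2)$. This is unchanged when $q$ is rescaled. In both cases $\rho(X)=\frac9{16}$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The bound of Proposition \ref{h31} increases with $\theta$, and $\theta\leq1/(b_2+4)$ by \eqref{BS}. The two equality cases can be read from the table below.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sixfolds with $c_2$ generated by $H^2$}
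The Hilbert cube and O'Grady's sixfold both satisfy $c_2\in\Sym^2H^2(X,\Q)$. By \cite{BS}, this condition is equivalent to equality in \eqref{BS}. By \cite[Theorem 1.3]{FWWZ}, it forces $b_2\in\{5,8,23\}$. We can remove the value for which no example was known.

\begin{cor}
Let $X$ be an IHS sixfold with $c_2\in\Sym^2H^2(X,\Q)$. Then either $X$ is of $K3^{[3]}$-type, or it has $b_2=8$, $b_3=0$, $h^{3,1}=12$ and the Chern numbers of $\mathrm{OG6}$.
\end{cor}

\begin{proof}
The case $b_2=23$ is Theorem \ref{thm:FWZ}. For $b_2=5$ or $8$, we have $\theta=\frac19$ or $\frac1{12}$, and $\tau=\theta^2$. In both cases Proposition \ref{Chern} gives $-\chi^1=24$. If $b_2=5$, then \eqref{index} and Theorem \ref{main3} give $24\leq9+11$, which is false. If $b_2=8$, they give $24=18+p-b_3$ with $p\leq6$, so $p=6$ and $b_3=0$. The Chern numbers follow from Proposition \ref{Chern}.
\end{proof}

\subsection{Summary}
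The invariants of the known sixfolds are as follows. See \cite{Sawon,MRS} for their Hodge and Chern numbers; the last three columns follow from Proposition \ref{Chern}.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
X&b_2&b_3&h^{3,1}&c_2^3&c_2c_4&c_6&\rho&\theta&\tau\\
\hline
\mathrm{Kum}_3&7&8&6&30208&6784&448&2/3&1/12&5/864\\
\hline
\mathrm{OG6}&8&0&12&30720&7680&1920&2/3&1/12&1/144\\
\hline
K3^{[3]}&23&0&22&36800&14720&3200&9/16&1/27&1/729\\
\hline
\end{array}
\]

\end{document}
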